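\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator*\osc{osc}
\newcommand{\ddb}{i\partial\bar\partial}

\title{The classification of complete $(2+1)$-dimensional Ricci flow spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete $(2+1)$-dimensional Ricci flow spacetimes with finite initial time. They correspond bijectively to conformal surfaces carrying a Radon measure, subject to explicit constraints on the terminal time, and an atom of mass $m$ corresponds to a worldline which appears at time $m/4\pi$. In particular, the worldlines missing at any time form a closed discrete set, and the possible inception times are characterised by local summability. We also show that in every spatial dimension $n\geq4$, worldlines of a complete spacetime can become extinct.
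\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow spacetime, in the sense of Kleiner and Lott \cite{KL}, is a Ricci flow whose points may appear and disappear. This paper determines all the ways in which that can happen when the slices are complete surfaces.

\begin{defn}
A \emph{Ricci flow spacetime} over $I=(\alpha,\beta)$ consists of a connected manifold $\mathcal M^{n+1}$, a surjective submersion $\mathfrak t:\mathcal M\to I$, a vector field $\partial_t$ with $\partial_t\mathfrak t=1$, and a metric $g$ on $\ker d\mathfrak t$ with $\mathcal L_{\partial_t}g=-2\Ric(g)$. It is \emph{complete} if each slice $(\mathfrak t^{-1}(t),g(t))$ is complete. An \emph{isomorphism} is a diffeomorphism preserving $\mathfrak t$, $\partial_t$ and $g$.
\end{defn}

The maximal integral curves of $\partial_t$ are called \emph{worldlines}. A worldline $w$ exists over an interval $(\mathfrak t_-(w),\mathfrak t_+(w))$, whose endpoints are its \emph{inception} and \emph{extinction} times.

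For complete spacetimes with $n=2$, Peachey \cite[Theorem 1.2]{Pea} proved that $\mathfrak t_+\equiv\beta$, that the worldlines form a surface $M$, and that the sets $\{\mathfrak t_-\geq s\}\subset M$ are scattered, and so countable. The flow gives $M$ a conformal structure. If $\alpha=-\infty$, then \cite[Theorem 1.5 and Corollary 3.9]{Pea} show that the spacetime is an ordinary Ricci flow on $M$. We therefore take $\alpha=0$, and we allow $\beta=\infty$. Our first result replaces scatteredness by the optimal condition.

\begin{thm}\label{thm:structure}
Let $(\mathcal M^{2+1},\mathfrak t,\partial_t,g)$ be a complete Ricci flow spacetime over $(0,\beta)$, with surface of worldlines $M$. Then
\begin{equation}\label{eq:sum}
\sum_{p\in Q}\mathfrak t_-(p)<\infty\quad\text{for every compact }Q\subset M.
\end{equation}
In particular, $\{\mathfrak t_-\geq s\}$ is closed and discrete for every $s>0$. Moreover, the area measures $\mu_{g(t)}$ are locally finite on $M$, and converge weakly as $t\downarrow0$ to a non-atomic Radon measure $\nu$.
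\end{thm}

We define the \emph{initial measure} of the spacetime to be the Radon measure
\[
\mu:=\nu+4\pi\sum_{p\in M}\mathfrak t_-(p)\,\delta_p .
\]
For any connected conformal surface $M$ and Radon measure $\mu$, let $\widetilde\mu$ be the lift of $\mu$ to the universal cover $\widetilde M$, and put
\[
T(M,\mu):=\begin{cases}\infty&\text{if $\widetilde M$ is the disk},\\
\widetilde\mu(\widetilde M)/4\pi&\text{if }\widetilde M=\mathbb C,\\
\widetilde\mu(\widetilde M)/8\pi&\text{if }\widetilde M=S^2.\end{cases}
\]
The main theorem says that $(M,\mu)$ is a complete invariant, and identifies its range.

\begin{thm}\label{thm:main}
Fix $\beta\in(0,\infty]$. Taking the surface of worldlines and the initial measure gives a bijection between
\begin{itemize}
\item complete $(2+1)$-dimensional Ricci flow spacetimes over $(0,\beta)$, up to isomorphism, and
\item pairs $(M,\mu)$ consisting of a connected conformal surface and a Radon measure with
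\begin{equation}\label{eq:adm}
\mu(\{p\})<4\pi\beta\quad\text{for all }p\in M,\qquad\beta\leq T(M,\mu),
\end{equation}
up to measure-preserving conformal diffeomorphism.
\end{itemize}
\end{thm}

Nothing is assumed about curvature, topology, orientability or total mass. It follows that \eqref{eq:sum} cannot be improved.

\begin{cor}\label{cor:times}
Let $M$ be a connected conformal surface and $\beta\in(0,\infty]$, with $\beta<\infty$ if $\widetilde M=S^2$. A function $M\to[0,\beta)$ is the inception time of a complete spacetime over $(0,\beta)$ with surface of worldlines $M$ if and only if it is summable over every compact set.
\end{cor}

\begin{eg}
Take $M=\mathbb C$ and $\beta=\infty$. The set $\{0\}\cup\{1/j:j\geq1\}$ is closed and scattered, but it is never the set of worldlines missing at some time. The function equal to $1/j$ at $1/j$ and to zero elsewhere has finite superlevel sets, but it is not an inception time. On the other hand, let $(p_j)$ be a dense sequence of distinct points, and add $4\pi\sum2^{-j}\delta_{p_j}$ to Lebesgue measure. In the resulting spacetime $p_j$ appears at time $2^{-j}$, so no open set of worldlines is present throughout.
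\end{eg}

For non-atomic $\mu$ and flows on a fixed surface, the correspondence in Theorem~\ref{thm:main} is due to Topping and Yin \cite{TYa,TYb} and to Peachey and Topping \cite{PT}. The filling in of a cusp goes back to Topping \cite{Top}. V\'azquez \cite{Vaz} discovered that, in planar logarithmic diffusion, a Dirac mass decays at rate $4\pi$. The closest recent work is by Di Nezza, Guedj and Lu \cite[Theorem A]{DGLb}, following \cite{GZ,DL,DGLa}. They show that on a compact Riemann surface, the maximal weak twisted Ricci flow from any measure loses its atoms linearly and is complete away from them. For compact surfaces this is essentially the existence part of Theorem~\ref{thm:main}. Our task is to treat all surfaces, and above all to show that completeness alone forces an arbitrary spacetime to be the flow of a measure.

It is natural to ask whether at least the persistence of worldlines holds in higher dimensions. It does not.

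\begin{thm}\label{thm:higher}
For every $n\geq4$ there is a complete $(n+1)$-dimensional Ricci flow spacetime over $(0,2)$ in which some worldlines have extinction time $1$, and whose space of worldlines is not Hausdorff. For even $n$ it can be taken to be K\"ahler.
\end{thm}

We do not know whether worldlines can become extinct when $n=3$.

\subsection{Outline of the proofs}
As in \cite{GZ,DL,TYb}, we work with local potentials for the flow. In Section~\ref{sec:missing} we show that completeness forces a potential to tend to $-\infty$ at each missing point. It therefore extends subharmonically to the missing set. In Section~\ref{sec:potentials} we find that its Laplacian has mass exactly $4\pi(\mathfrak t_-(p)-t)_+$ at $p$, which proves Theorem~\ref{thm:structure} without using the scatteredness theorem.

Section~\ref{sec:unique} proves uniqueness by a maximum principle for the difference of two potentials. A shift in time keeps the maximum away from the missing points, and a barrier built from a later slice keeps it away from infinity. In Section~\ref{sec:exist} we construct each spacetime as a limit of ordinary complete flows. A gradient estimate for the potential shows that the limit is complete. Section~\ref{sec:higher} proves Theorem~\ref{thm:higher}, using a K\"ahler--Ricci flow which contracts a curve to a point at infinity.

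\section{Missing Points}\label{sec:missing}

We write $\tau:=\mathfrak t_-$ from now on. A \emph{coordinate disk} $B$ is the unit disk of a conformal coordinate $z$ defined near $\overline B$. In such a coordinate $g=u|dz|^2$, the Ricci flow reads $\partial_tu=\Delta\log u$, and $B_r(p)$ denotes a Euclidean disk. We use standard facts about subharmonic functions \cite{Ran}, together with the next two theorems. The curvature bound in the first is the spacetime form of Chen's estimate \cite{Che}.

\begin{thm}[{\cite[Theorems 2.7 and 3.8, Corollaries 2.8 and 3.9]{Pea}}]\label{thm:P}
A complete $(2+1)$-dimensional spacetime over $(0,\beta)$ is canonically isomorphic to a conformal Ricci flow on the open set
\[
\mathcal M=\{(x,t)\in M\times(0,\beta):\tau(x)<t\},
\]
where the space of worldlines $M$ is a connected conformal surface. The slices $M_t=\{\tau<t\}$ are connected, and $K_{g(t)}\geq-\frac1{2t}$. In particular $g(t)/t$ is non-increasing along worldlines.
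\end{thm}

\begin{thm}[Topping--Yin]\label{thm:TY}
Let $\mu$ be a non-atomic Radon measure on a connected conformal surface $M$, with $T=T(M,\mu)>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a unique complete conformal Ricci flow $g$ on $M\times(0,T)$ with $\mu_{g(t)}\rightharpoonup\mu$ as $t\downarrow0$. If $T<\infty$, its area is $(1-t/T)\mu(M)$ \cite[Theorem 1.1]{TYb}.
\item Any conformal Ricci flow on $M$, complete or not, which starts weakly from a measure $\nu\leq\mu$ lies below $g$ \cite[Theorem 1.2]{TYb}.
\item For each $\lambda>1$ there is $C_\lambda$ as follows. If $u|dz|^2$ is any smooth Ricci flow on $B_r\times[0,t]$ and $4\pi t\geq\lambda\int_{B_r}u(\cdot,0)$, then $u(\cdot,t)\leq C_\lambda t r^{-2}$ on $B_{r/2}$ \cite[Theorem 1.1]{TY17}.
\end{enumerate}
\end{thm}

A complete connected surface $(N,g)$ with curvature bounded below carries a smooth proper function $\rho\geq0$ with
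\begin{equation}\label{eq:rho}
|\nabla\rho|+|\Delta_g\rho|\leq C;
\end{equation}
see \cite[Chapter I, Theorem 4.2]{SY}. This provides our barriers.

\begin{lem}\label{lem:barrier}
For such a surface, given $x\in N$ and $\varepsilon>0$, there are an open set $\Omega\Subset N$ containing $x$ and a smooth proper function $\eta:\Omega\to[0,\infty)$ with $\eta(x)\leq\varepsilon$ and $\Delta_g\eta\leq\varepsilon e^\eta$.
\end{lem}

\begin{proof}
Take $\Omega=\{\rho<R\}$ and $\eta=-2\log(1-\rho/R)$ with $R$ large. By \eqref{eq:rho}, $\Delta_g\eta\leq CR^{-1}e^\eta$.
\end{proof}

Let $H(z):=(|z|\log(e/|z|))^{-2}$. Then $\Delta\log H=2H$, we have $H=1$ on the unit circle, and $H|dz|^2$ is complete at the origin. In the next lemma the missing point need not be isolated. Part (i) is a local form of Yau's Schwarz lemma \cite{Yau}.

\begin{lem}\label{lem:cusp}
Let $N$ be a connected open subset of a conformal surface, with a complete conformal metric $g$ satisfying $K_g\geq-a$, where $a>0$. Let $B$ be a coordinate disk whose centre is not in $N$. Suppose that $u\geq c$ on $N\cap\partial B$, where $0<c\leq1/a$. Then the following hold on $N\cap\overline B$.
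\begin{enumerate}[label=(\roman*)]
\item $u\geq cH$.
\item If $\varphi$ is smooth, $\Delta\varphi=u$ and $\varphi\leq A$, then $\varphi\leq A-\frac c4\log\log(e/|z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $f=\log(cH/u)$ is non-positive on $N\cap\partial B$, and
\[
\Delta_gf=2H/u+2K_g\geq2a(e^f-1).
\]
Suppose $f(x)>2\delta>0$, and apply Lemma~\ref{lem:barrier} at $x$ with $\varepsilon<\delta$. Then $f-\eta$ attains its maximum over $\Omega\cap\overline B$ at a point where $f>\eta+\delta$. This point is not on $\partial B$, so there $2a(e^{\eta+\delta}-1)\leq\varepsilon e^\eta$. Hence $2a(e^\delta-1)\leq\varepsilon$, which is false for small $\varepsilon$.

(ii) The function $w=\log\log(e/|z|)\geq0$ satisfies $-\Delta w=|\nabla w|^2=H$. For $k\geq1$, the bounded function $w_k=k(1-e^{-w/k})$ therefore has $\Delta w_k\geq-2H$. By (i), $f=\varphi+\frac c4w_k$ satisfies $\Delta_gf\geq\frac12$, and it is bounded above. Thus $f-\varepsilon\rho$ attains its maximum over $N\cap\overline B$. For small $\varepsilon$ it does so on $\partial B$, where $f\leq A$. Let $\varepsilon\downarrow0$ and then $k\to\infty$.
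\end{proof}

\section{Potentials and Inception Times}\label{sec:potentials}

Consider a complete spacetime as in Theorem~\ref{thm:P}, and a coordinate disk $B\subset M$. By compactness, $\overline B\subset M_b$ for all $b<\beta$ close enough to $\beta$. Fix such a $b$. Since $u/t$ is non-increasing, there is $c\in(0,2]$ with
\begin{equation}\label{eq:lower}
u(z,t)\geq ct\qquad(0<t\leq b,\ z\in\overline B\cap M_t).
\end{equation}
For $p\in B$, Lemma~\ref{lem:cusp}(i) on a small disk about $p$ gives $c_p,r_p>0$ with
\begin{equation}\label{eq:cusp}
u(z,t)\geq\frac{c_p\,t}{|z-p|^2\log^2|z-p|}\qquad(0<t\leq\tau(p),\ z\in B_{r_p}(p)\cap M_t).
\end{equation}

\begin{defn}\label{def:potential}
Let $\varphi_b$ solve $\Delta\varphi_b=u(\cdot,b)$ in $B$, with zero boundary values. For $0<t\leq b$, the \emph{potential} is
\[
\varphi_t(z):=\varphi_b(z)-\int_t^b\log u(z,s)\,ds\quad\text{if }z\in M_t,\qquad\varphi_t(z):=-\infty\quad\text{otherwise}.
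\]
We also set $\varphi_0:=\lim_{t\downarrow0}\varphi_t$.
\end{defn}

By \eqref{eq:lower}, $\varphi_t-\int_0^t\log(cs)\,ds$ is non-decreasing in $t$. So the limit exists in $[-\infty,\infty)$, and $\varphi$ is bounded above. On $\mathcal M$ we have $\Delta\varphi_t=u$ and $\partial_t\varphi_t=\log u$.

\begin{lem}\label{lem:subh}
For every $t\in[0,b]$, the function $\varphi_t$ is subharmonic and locally integrable on $B$, so $\mu_t:=\Delta\varphi_t$ is a Radon measure. The function $\varphi$ is upper semicontinuous on $B\times[0,b]$, and $\varphi_t\to\varphi_0$ in $L^1_{loc}$ as $t\downarrow0$. Moreover, if $\zeta\in C_c^\infty(B)$ and $F(t):=\int\zeta^4d\mu_t$, then
\begin{equation}\label{eq:area}
\osc_{[0,t]}\sqrt F\leq C_\zeta\,t\,\Big(\inf_{B\cap M_t}u(\cdot,t)\Big)^{-1/2}\qquad(0<t\leq b),
\end{equation}
where $C_\zeta$ depends only on $\zeta$.
\end{lem}

\begin{proof}
Let $t>0$. By Lemma~\ref{lem:cusp}(ii) on small disks, $\varphi_t(z)\to-\infty$ as $z$ tends to any point of $B\setminus M_t$. So $\varphi_t$ is upper semicontinuous, and satisfies the local sub-mean value inequality everywhere. If $B$ meets $M_t$, it follows that $\varphi_t$ is subharmonic and locally integrable, and that $B\setminus M_t$ is a null set. Since $B$ was arbitrary, the closure of $M_t$ is open in the connected surface $M$. Hence $M_t$ is dense, and every $B$ meets it.

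For \eqref{eq:area} we adapt a calculation from \cite[Theorem 3.2]{Pea}. Put $c'=t^{-1}\inf_{B\cap M_t}u(\cdot,t)$, so that $u(\cdot,s)\geq c's$ for $s\leq t$. As each $\varphi_s$ with $s>0$ is locally integrable, so is $\log u$ on $B\times(0,b]$. Thus $F(s)=\int\varphi_s\Delta(\zeta^4)$ is locally absolutely continuous. Now $|\Delta(\zeta^4)|\leq C\zeta^2$ and $\mu_s\geq\mu_{g(s)}$, so for almost every $s\leq t$,
\[
|F'(s)|=\Big|\int\Delta(\zeta^4)\log\frac u{c's}\Big|\leq C\int\zeta^2\sqrt{\frac u{c's}}\leq C\sqrt{\frac{F(s)}{c's}} .
\]
Integration gives \eqref{eq:area} over $(0,t]$. In particular, the areas of compact subsets of $B$ are bounded for $t\in(0,b]$. With \eqref{eq:lower}, this shows that $\log u$ is locally integrable on $B\times[0,b]$. So $\varphi_t\to\varphi_0$ in $L^1_{loc}$, and \eqref{eq:area} extends to $[0,t]$.

For $t\in[0,b)$, the function $\lim_{s\downarrow t}\varphi_s$ is subharmonic, being a decreasing limit up to constants. For $t=0$ it is $\varphi_0$. For $t>0$ it equals $\varphi_t$ almost everywhere, and hence everywhere. So $\varphi$ is right-continuous in $t$. Together with the monotonicity in $t$ and the upper semicontinuity in $z$, this gives joint upper semicontinuity.
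\end{proof}

\begin{lem}\label{lem:atoms}
For all $p\in B$ and $t\in[0,b]$ we have $\mu_t(\{p\})=4\pi(\tau(p)-t)_+$.
\end{lem}

\begin{proof}
For any subharmonic function $\varphi$,
\begin{equation}\label{eq:lelong}
\Delta\varphi(\{p\})=2\pi\lim_{r\downarrow0}\frac1{\log r}\fint_{B_r(p)}\varphi .
\end{equation}
Consequently
\[
\mu_t(\{p\})=2\pi\lim_{r\downarrow0}\int_t^b\ell_r(s)\,ds,\qquad\ell_r(s):=\frac1{\log(1/r)}\fint_{B_r(p)}\log u(\cdot,s).
\]
By \eqref{eq:lower}, Jensen's inequality and the area bound, we have for small $r$
\[
\frac{\log(cs)}{\log(1/r)}\leq\ell_r(s)\leq2+\frac C{\log(1/r)} .
\]
If $s>\tau(p)$, then $u(\cdot,s)$ is smooth near $p$, and $\ell_r(s)\to0$. If $s\leq\tau(p)$, then \eqref{eq:cusp} gives $\liminf\ell_r(s)\geq2$, so $\ell_r(s)\to2$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The Radon measure $\mu_0$ has mass $4\pi\tau(p)$ at each $p\in B$, which proves \eqref{eq:sum}. In particular $B\setminus M_t$ is countable, so for $t>0$,
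\begin{equation}\label{eq:mut}
\mu_t=\mu_{g(t)}+4\pi\sum_p(\tau(p)-t)_+\,\delta_p .
\end{equation}
As $t\downarrow0$ we have $\mu_t\rightharpoonup\mu_0$. Hence $\mu_{g(t)}\rightharpoonup\mu_0-4\pi\sum\tau(p)\delta_p$, and this measure is non-atomic by Lemma~\ref{lem:atoms}. These local limits patch together on $M$.
\end{proof}

Formula \eqref{eq:mut} defines $\mu_t$ on all of $M$. We have shown that $\mu_0$ is the initial measure $\mu$, and that in every conformal chart
\begin{equation}\label{eq:weak}
\mu_t-\mu=\Delta\int_0^t\log u(\cdot,s)\,ds .
\end{equation}

\begin{lem}\label{lem:time}
The initial measure of a complete spacetime over $(0,\beta)$ satisfies \eqref{eq:adm}.
\end{lem}

\begin{proof}
The first condition says that $\tau<\beta$. For the second, we lift the spacetime to $\widetilde M$, and so may assume that $M$ is $S^2$ or $\mathbb C$. Fix $t<\beta$.

On $S^2$, with round metric $\sigma$, equation \eqref{eq:weak} becomes
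\[
\mu_t-\mu=\Big(\Delta_\sigma\int_0^t\log\frac{g(s)}\sigma\,ds-2t\Big)\mu_\sigma .
\]
Hence $\mu(S^2)-8\pi t=\mu_t(S^2)>0$.

On $\mathbb C$ we may assume that $m:=\mu(\mathbb C)$ is finite. By \eqref{eq:lower} on the unit disk, and Lemma~\ref{lem:cusp}(i) in the coordinate $1/z$, we have $u(\cdot,t)\geq c(r\log r)^{-2}$ on $B_{2r}\cap M_t$ for large $r$. Applying \eqref{eq:area} in the coordinate $z/2r$ gives $\mu_s(B_r)\leq C\log^2r$ for all $s\leq t$. Put $\psi=\int_0^t\log u\,ds$. By Jensen's inequality,
\[
\fint_{B_r}\psi\leq-2t\log r+C\log\log r .
\]
On the other hand $\Delta\psi\geq-\mu$, so $\fint_{B_r}\psi\geq-\frac m{2\pi}\log r-C$ for large $r$. Letting $r\to\infty$ gives $m\geq4\pi t$.
\end{proof}

\section{Uniqueness of Spacetimes}\label{sec:unique}

The atoms of $\mu$ may be dense, so uniqueness cannot be reduced to the case of a fixed surface. We compare potentials directly, with a shift in time of the kind used on compact manifolds in \cite{DL,DGLa}.

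\begin{thm}\label{thm:unique}
Two complete spacetimes $g_1,g_2$ over $(0,\beta)$ with the same conformal surface of worldlines and the same initial measure are equal.
\end{thm}

\begin{proof}
The initial measure determines $\tau$, so both flows are defined on the same set $\mathcal M$. Fix $b<\beta$, and put $N:=M_b$ and $\bar g=\bar u|dz|^2:=g_2(b)/b$. Then $(N,\bar g)$ is complete, its curvature is bounded below, and
\begin{equation}\label{eq:gbar}
g_2(t)\geq t\bar g\qquad(0<t\leq b).
\end{equation}
On each coordinate disk $B\Subset N$ we have potentials $\varphi^1,\varphi^2$ with $\Delta\varphi^1_0=\Delta\varphi^2_0$. After adding a time-independent harmonic function to $\varphi^1$, we may assume that $\varphi^1_0=\varphi^2_0$. For $0<\delta<b$ and $t\in[0,b-\delta]$, define
\[
\Psi(\cdot,t):=\varphi^1_t-\varphi^2_{t+\delta}+\delta\log\bar u\quad\text{on }B\cap M_{t+\delta},\qquad\Psi(\cdot,t):=-\infty\quad\text{on }B\setminus M_{t+\delta}.
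\]
Almost everywhere,
\[
\Psi(\cdot,t)=\int_0^t\log\frac{g_1(s)}{\bar g}\,ds-\int_0^{t+\delta}\log\frac{g_2(s)}{\bar g}\,ds,
\]
which does not depend on the chart. On $M_{t+\delta}$, the function $\Psi(\cdot,t)$ is the sum of a subharmonic and a smooth function, so it is determined by its values almost everywhere. Thus $\Psi$ is well defined on $N\times[0,b-\delta]$. By \eqref{eq:gbar} and the equality $\varphi^1_0=\varphi^2_0$,
\begin{equation}\label{eq:psi0}
\Psi(\cdot,0)\leq-\int_0^\delta\log s\,ds=\delta(1-\log\delta).
\end{equation}

\begin{claim}
$\Psi$ is upper semicontinuous.
\end{claim}

\begin{proof}[Proof of Claim]
At points $(p,t_0)$ with $p\in M_{t_0+\delta}$, this follows from Lemma~\ref{lem:subh}. Suppose instead that $\tau(p)\geq t_0+\delta$. We must show that $\Psi\to-\infty$ at $(p,t_0)$. Consider $t\leq t_0+\delta/4$. Then $\Psi(p,t)=-\infty$, because $t<\tau(p)$. For small $r=|z-p|>0$, integrating \eqref{eq:cusp} from $t$ to $\tau(p)$ gives
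\[
\varphi^1_t(z)\leq2(\tau(p)-t)\log r+C\log\log(1/r).
\]
By Theorem~\ref{thm:structure}, a small punctured disk about $p$ lies in $M_{\delta/2}$ and has $g_2(\delta/2)$-area at most $\pi\delta$. Apply Theorem~\ref{thm:TY}(iii) on $B_r(z)$, starting at time $\delta/2$, with $\lambda=2$. It gives $u_2(z,s)\leq Cr^{-2}$ for $s\in[\delta,b]$. For $\tau(p)+\delta/4\leq s\leq b$, we have $u_2(z,s)\leq C$ by smoothness. Therefore
\[
\varphi^2_{t+\delta}(z)\geq2\big(\tau(p)-t-\tfrac34\delta\big)\log r-C .
\]
So $\Psi(z,t)\leq\frac32\delta\log r+C\log\log(1/r)$, which tends to $-\infty$.
\end{proof}

Fix $(x,t_1)\in\mathcal M$ with $t_1<b$, and $\varepsilon>0$. Let $\Omega$ and $\eta$ be given by Lemma~\ref{lem:barrier} for $(N,\bar g)$ at $x$, and put $\Lambda:=2\sup_\Omega|K_{\bar g}|$. None of these depends on $\delta$. On $\Omega\times[0,b-\delta]$ consider
\[
G:=\Psi-(t+\delta)\eta-2\varepsilon t-\gamma(t),\qquad\gamma(t):=\Lambda\delta\log(1+t/\delta).
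\]
By the Claim and the properness of $\eta$, the function $G$ attains a finite maximum at some point $(y,s)$.

Suppose $s>0$. Then $y\in M_s$, since otherwise $G(y,s)=-\infty$. So $G$ is smooth near $(y,s)$, and $\partial_tG\geq0$ there. This says that
\[
u_1(y,s)\geq u_2(y,s+\delta)\,e^{\eta+2\varepsilon+\gamma'} .
\]
Using \eqref{eq:gbar}, and the inequality $e^{\eta+2\varepsilon+\gamma'}-1\geq2\varepsilon e^\eta+\gamma'$, we find at $(y,s)$ that
\begin{align*}
\Delta_{\bar g}G&=\frac{u_1(y,s)-u_2(y,s+\delta)}{\bar u}-2\delta K_{\bar g}-(s+\delta)\Delta_{\bar g}\eta\\
&\geq(s+\delta)(2\varepsilon e^\eta+\gamma')-\Lambda\delta-(s+\delta)\varepsilon e^\eta=(s+\delta)\varepsilon e^\eta>0 .
\end{align*}
This is impossible at a maximum.

Hence $s=0$, and $G\leq\delta(1-\log\delta)$ by \eqref{eq:psi0}. Evaluating at $(x,t_1)$ and letting $\delta\downarrow0$ gives $\varphi^1_{t_1}(x)-\varphi^2_{t_1}(x)\leq3\varepsilon t_1$. So $\varphi^1\leq\varphi^2$, and by symmetry they are equal. Taking Laplacians gives $g_1=g_2$ before time $b$, and $b$ was arbitrary.
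\end{proof}

\section{Spacetimes from Measures}\label{sec:exist}

Let $(M,\mu)$ satisfy \eqref{eq:adm}. Define
\[
\tau(p):=\frac{\mu(\{p\})}{4\pi},\qquad M_t:=\{\tau<t\},\qquad\mathcal M:=\{(x,t):\tau(x)<t<\beta\}.
\]
Each $M\setminus M_t$ is closed and discrete, so $\mathcal M$ and its slices are open and connected. By mollification and a partition of unity, $\mu$ is a weak limit of non-atomic Radon measures $\mu_k$. For any such sequence, $\liminf T(M,\mu_k)\geq T(M,\mu)\geq\beta$.

\begin{thm}\label{thm:exist}
The complete Ricci flows $g_k$ starting from $\mu_k$ converge smoothly locally on $\mathcal M$ to a complete spacetime with initial measure $\mu$.
\end{thm}

We first bound the flows $g_k$. Suppose $4\pi t_0>\mu(\{p\})$. Choose a coordinate disk $B$ about $p$ and a number $m$ with $\mu(\overline B)<m<4\pi t_0$. For large $k$ we have $\mu_k(\overline B)<m$, and so $\mu_{g_k(s)}(B)<m$ for all small $s$. Theorem~\ref{thm:TY}(iii) now shows that
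\begin{equation}\label{eq:upper}
\text{for large $k$, the flows $g_k$ are uniformly bounded above near $(p,t_0)$.}
\end{equation}
This argument uses only the weak convergence of the initial measures.

\begin{lem}\label{lem:below}
For each $b\in(0,\beta)$, there is a continuous complete conformal metric on $\widetilde M$ which lies below the lift of $g_k(b)$ for all large $k$.
\end{lem}

\begin{proof}
After lifting, we may assume that $M=\widetilde M$. On the disk, Yau's Schwarz lemma \cite{Yau} shows that $g_k(b)$ is at least $2b$ times the Poincar\'e metric.

If $M=S^2$, put $\chi\equiv1$, and choose $b'\in(b,\beta)$ so that $4\pi b'$ exceeds the largest atom of $\mu$. If $M=\mathbb C$, then \eqref{eq:adm} implies that $\mu(\mathbb C)>4\pi b$ and that $\mu$ is not supported at one point. So we can choose $\chi\in C_c(\mathbb C,[0,1])$ and $b'>b$ so that $4\pi b'$ lies strictly between the largest atom and the total mass of $\chi\mu$.

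In both cases, let $\hat g_k$ be the complete flow starting from $\chi\mu_k$. By Theorem~\ref{thm:TY}, it exists beyond time $b'$ for large $k$, the area of $\hat g_k(b')$ has a positive limit, and
\[
g_k(b)\geq\hat g_k(b)\geq\tfrac b{b'}\,\hat g_k(b').
\]
Write $\hat g_k(b')=v_k\sigma$, where $\sigma$ is the round metric on $S^2=\mathbb C\cup\{\infty\}$. By \eqref{eq:upper} applied to $\chi\mu_k$, the $v_k$ are locally uniformly bounded on $M$. If $M=\mathbb C$, let $U=\{|z|>R\}$ be disjoint from the support of $\chi$. Theorem~\ref{thm:TY}(ii) on $U$ bounds $\hat g_k(b')$ by $2b'$ times the hyperbolic metric of $U$, which has finite area near $\infty$. So in both cases $v_k\leq V$ for some $V\in L^1(S^2)$ which is locally bounded on $M$.

The curvature bound now gives
\[
\Delta_\sigma\log v_k\leq2+V/b'\quad\text{on }M.
\]
This holds distributionally on all of $S^2$. Indeed, when $M=\mathbb C$, each $\log v_k$ is bounded below near $\infty$ by Lemma~\ref{lem:cusp}(i), and a point is removable for superharmonic functions which are bounded below. Since $\Delta_\sigma\log v_k$ has total mass zero, its total variation is uniformly bounded. Let $c_k$ be the mean of $\log v_k$. By Green's formula, the functions $\log v_k-c_k$ are bounded in $L^1(S^2)$, and locally uniformly bounded below on $M$.

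If $c_k\to-\infty$ along a subsequence, then $v_k\to0$ in measure. The areas would then tend to zero by dominated convergence, which they do not. So the $v_k$ have locally uniform positive lower bounds on $M$. This settles the case of $S^2$. For $\mathbb C$, apply Lemma~\ref{lem:cusp}(i) in the coordinate $1/z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By \eqref{eq:upper}, Lemma~\ref{lem:below} and the monotonicity of $g_k(t)/t$, the conformal factors $u_k$ have locally uniform positive upper and lower bounds on $\mathcal M$. By parabolic regularity, a subsequence converges smoothly locally to a Ricci flow $g=u|dz|^2$ on $\mathcal M$, with $K_{g(t)}\geq-\frac1{2t}$.

Fix a coordinate disk $B$ with centre $p$, and $b<\beta$ with $\overline B\subset M_b$. Then $u_k(\cdot,b)\to u(\cdot,b)$ smoothly on $\overline B$, and \eqref{eq:lower} holds for all large $k$ with one constant $c$. By \eqref{eq:area}, the $g_k(t)$-area of each compact $Q\subset B$ is bounded independently of $k$ and of $t\leq b$. The same is then true for $g(t)$. It follows that $\log u_k$ is bounded in $L^2(Q\times(0,b))$, and so converges to $\log u$ in $L^1(Q\times(0,b))$.

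Define $\varphi^k$ and $\varphi$ from $u_k$ and $u$ by Definition~\ref{def:potential}. For each $t\in[0,b]$ we have $\varphi^k_t\to\varphi_t$ in $L^1_{loc}(B)$, and for $t>0$ the convergence is smooth on $B\cap M_t$. Hence $\varphi_t$ has a subharmonic representative, and
\begin{equation}\label{eq:trace}
\Delta\varphi_0=\lim_k\mu_k=\mu .
\end{equation}

\begin{claim}
If $0<t<\tau(p)$, then every path in $M_t$ tending to $p$ has infinite $g(t)$-length.
\end{claim}

\begin{proof}[Proof of Claim]
By Jensen's inequality and the area bound,
\[
\fint_{B_r(p)}\varphi_t\leq\fint_{B_r(p)}\varphi_0+t\log(Cr^{-2}).
\]
So \eqref{eq:lelong} gives $\Delta\varphi_t(\{p\})\geq\mu(\{p\})-4\pi t>0$, and therefore $\varphi_t(z)\to-\infty$ as $z\to p$.

Choose $A$ with $\varphi^k_t\leq A-1$ on $B$ for all large $k$. The function
\[
f_k(z,y):=A-\varphi^k_t(z)+y^2/2
\]
is positive and harmonic on the subset $B\times\mathbb R$ of the complete manifold $(M,g_k(t))\times\mathbb R$, whose Ricci curvature is at least $-\frac1{2t}$. For $|z|<\frac12$, the geodesic ball of radius $\frac12\sqrt{ct}$ about $(z,0)$ lies in $B\times\mathbb R$. The Cheng--Yau gradient estimate \cite{CY} therefore bounds $|\nabla\log f_k|(z,0)$ independently of $z$ and $k$. In the limit, $\log(A-\varphi_t)$ has bounded $g(t)$-gradient on $B_{1/2}\cap M_t$. It tends to infinity at $p$, and the Claim follows.
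\end{proof}

By Lemma~\ref{lem:below}, a path $[0,1)\to M_t$ of finite $g(t)$-length lifts to a convergent path in $\widetilde M$. So it converges to a point $p\in M$. To prove completeness we must show that $p\in M_t$. If $t$ is not one of the countably many values of $\tau$, this follows from the Claim.

For general $t$, suppose that $\tau(p)\geq t$, and take $B$ centred at $p$. Choose times $s\uparrow t$ which are not values of $\tau$. The metrics $g(s)$ are complete, so $u(\cdot,s)\geq csH$ by Lemma~\ref{lem:cusp}(i). Hence $u(\cdot,t)\geq ctH$, and the path has infinite length after all.

Thus $g$ is a complete spacetime with surface of worldlines $M$. Its initial measure is $\mu$ by \eqref{eq:trace}. By Theorem~\ref{thm:unique}, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isomorphism of spacetimes induces a conformal diffeomorphism of the surfaces of worldlines which preserves $\tau$ and $\nu$. With Lemma~\ref{lem:time}, this shows that the map is well defined. It is injective by Theorem~\ref{thm:unique}, and surjective by Theorem~\ref{thm:exist}.
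\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:times}]
Necessity is \eqref{eq:sum}. Conversely, let $\tau$ be locally summable. Add to $4\pi\sum\tau(p)\delta_p$ a large multiple of the area measure of a complete conformal metric of constant curvature. The resulting measure satisfies \eqref{eq:adm}.
\end{proof}

\section{Extinction in Higher Dimensions}\label{sec:higher}

By taking products with $\mathbb R^{n-4}$, it suffices to prove Theorem~\ref{thm:higher} for $n=4$. We use the K\"ahler--Ricci flow $\partial_t\omega=-\Ric(\omega)$ on a complex surface, which becomes a Ricci flow when the metric is doubled. We write $\Box=\partial_t-\tr_\omega\ddb$ and $S=\tr_\omega\Ric(\omega)$.

Our flow performs a divisorial contraction of a log canonical pair; compare \cite{CGLS}. The point is to prove that the slice at the singular time is complete.

On a complete K\"ahler surface with metric $\omega_0$, call a function \emph{tame} if it and all its covariant derivatives are bounded. We use two known results.

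\begin{enumerate}[label=(\alph*)]
\item\label{LZ} Suppose that the curvature of $\omega_0$ and all its derivatives are bounded. Suppose that for each $t\in(0,1)$ there is a tame $f$ with $\omega_0-t\Ric(\omega_0)+\ddb f$ uniformly equivalent to $\omega_0$. Then the flow exists on $[0,1)$. On compact time intervals it is uniformly equivalent to $\omega_0$, and $\log(\omega(t)^2/\omega_0^2)$ is uniformly tame. This is \cite[Theorem 4.1]{LZ}, rescaled to the unnormalised flow.
\item\label{SW} Two-sided bounds for a K\"ahler--Ricci flow on a ball give bounds for all its derivatives on smaller balls at positive times. They hold up to the initial time, with constants depending also on the initial metric on the ball \cite{SW}.
\end{enumerate}

\subsection{The initial metric}
Let $\Sigma$ be an elliptic curve, and put $X=\Sigma\times\Sigma$, $D=\{0\}\times\Sigma$ and $p=(0,0)$. Take flat coordinates $(z_1,z_2)$ at $p$ with $D=\{z_1=0\}$, and let $\pi:Y\to X$ be the blow-up of the ideal $(z_1^2,z_2)$. Over a neighbourhood of $p$, the orbifold $Y$ has two charts, in $\mathbb C^2$ and $\mathbb C^2/\pm$, in which $\pi$ is
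\[
(x,y)\mapsto(x,x^2y),\qquad\pm(\xi,\zeta)\mapsto(\xi\zeta,\zeta^2).
\]
The exceptional curve $E$ is given by $x=0$ and by $\zeta=0$. The strict transform $D'$ of $D$ is given by $\xi=0$, and contains the only singular point. So $Y^\circ:=Y\setminus D'$ is a manifold, and $\pi$ identifies $Y^\circ\setminus E$ with $X^\circ:=X\setminus D$. The form $dz_1\wedge dz_2/z_1$ pulls back to $x\,dx\wedge dy$ and to $2\zeta\,d\xi\wedge d\zeta/\xi$, so
\[
K_Y+D'=\pi^*D+E .
\]

Let $s$ be a defining section of $D'$, with a Hermitian norm, and let $dV$ be a smooth orbifold volume form on $Y$. Then $\kappa:=\ddb\log(dV/|s|^2)$ extends smoothly to $Y$, and represents $2\pi(\pi^*[D]+[E])$. Let $\theta$ be a large multiple of a flat K\"ahler form on $X$ with integral class. Since $-E$ is $\pi$-ample, the class of
\[
\chi:=\pi^*\theta-\kappa
\]
is K\"ahler. We may therefore choose $dV$ so that $\chi$ is an orbifold K\"ahler form.

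Put $L_A:=A-\log|s|^2$. For any orbifold K\"ahler form $\chi'$, any $a>0$ and all large $A$, the form $\chi'-a\,\ddb\log L_A$ is a complete metric of Poincar\'e type on $Y^\circ$. Such metrics are uniformly equivalent to one another, and their curvature is bounded with all derivatives. Fix a large $A$, and set
\[
\omega_0:=\chi-\ddb\log L_A,\qquad h:=\log\frac{|s|^2L_A^2\,\omega_0^2}{dV}.
\]
Then $h$ and $\log(L_A/L_{A'})$, for $A'\geq A$, are tame, and $\log L_A$ has bounded gradient. These are the usual local computations \cite{Kob}. They apply unchanged in the uniformising chart, where $D'$ is smooth. We have
\begin{equation}\label{eq:ref}
\omega_0-t\Ric(\omega_0)=(1-t)\chi+t\pi^*\theta+\ddb\big(th-(1+2t)\log L_A\big).
\end{equation}
For $t<1$, the form $(1-t)\chi+t\pi^*\theta$ is K\"ahler. So the hypothesis of \ref{LZ} holds with $f=-th+(1+2t)\log(L_A/L_{A'})$ and $A'$ large. We obtain a complete flow $\omega(t)$ on $Y^\circ\times[0,1)$, for which the maximum principle applies to bounded functions on compact time intervals.

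\subsection{The singular time}

\begin{lem}\label{lem:singular}
The flow extends smoothly to $X^\circ\times[0,1]$, and $\omega(1)$ is complete on $X^\circ$. Moreover, $\omega(1)=\theta+\ddb v_1\geq c\,\theta$ for some $c>0$, where $v_1\to-\infty$ at $D$ and $e^{-v_1}\in L^q(X)$ for every $q<\infty$.
\end{lem}

\begin{proof}
Write $\pi^*\theta=\sum_ji\,\alpha_j\wedge\bar\alpha_j$ with holomorphic one-forms $\alpha_j$. Put $F=\tr_\omega\pi^*\theta=\sum|\alpha_j|^2$ and $G=\sum|\nabla\alpha_j|^2$. The Bochner formula gives $\Box F=-G$, so $F\leq C$ on $Y^\circ\times[0,1)$. Also $S\geq-C$, so $\omega^2\leq C\omega_0^2$. These inequalities bound $\omega$ on both sides over compact subsets of $X^\circ$. By \ref{SW} the flow extends smoothly to $t=1$, and $\omega(1)\geq c\,\theta$.

Let $\phi=\int_0^t\log(\omega^2/\omega_0^2)$. We use a standard combination from the study of finite-time singularities (see \cite{LZ,Zha}):
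\[
v:=v_0+\phi+(1-t)\partial_t\phi,\qquad v_0:=h-3\log L_A .
\]
By \eqref{eq:ref} with $t=1$,
\[
\pi^*\theta+\ddb v=\omega-(1-t)\Ric(\omega),\qquad\partial_tv=-(1-t)S .
\]
Hence $v\leq v_0+C$ and $\Box v=F-2$. Since $|\partial F|^2\leq FG$, the Bochner formula gives
\[
\Box\big(|\partial v|^2+F\big)\leq2|\partial F||\partial v|-G\leq F|\partial v|^2\leq C|\partial v|^2 .
\]
So $|\partial v|_\omega\leq C$ on $Y^\circ\times[0,1)$. The function $v_1:=v(\cdot,1)$ on $X^\circ$ therefore satisfies
\[
\omega(1)=\theta+\ddb v_1,\qquad v_1\leq v_0+C,\qquad|\partial v_1|_{\omega(1)}\leq C .
\]
Being bounded above, $v_1$ extends to a $\theta$-plurisubharmonic function on $X$. The extension equals $-\infty$ on $D\setminus\{p\}$, because $v_0\to-\infty$ there. By the sub-mean value inequality along circles in $D$, it also equals $-\infty$ at $p$. Upper semicontinuity now shows that $-v_1$ is proper on $X^\circ$. Its gradient is bounded, so $\omega(1)$ is complete.

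Finally, take local coordinates with $\theta=\ddb|z|^2$, and put $\psi=v_1+|z|^2$. Then $\ddb\psi=\omega(1)$, and $|\partial\psi|_{\omega(1)}$ is bounded. For small $\varepsilon>0$, the negative function $-e^{-\varepsilon\psi}$ is therefore plurisubharmonic, and so extends plurisubharmonically across $D$. Plurisubharmonic functions lie in every $L^q_{loc}$, which proves the last assertion.
\end{proof}

We continue the flow on the compact torus $X$. The smoothing argument is that of Guedj and Zeriahi \cite{GZ}. We include it because we also need regularity on $X^\circ$ at $t=1$.

\begin{lem}\label{lem:continue}
There is a K\"ahler--Ricci flow on $X\times(1,2)$ which extends smoothly to $X^\circ\times[1,2)$, with value $\omega(1)$ at $t=1$.
\end{lem}

\begin{proof}
Let $\Gamma_j$ be smooth and convex, constant near $-\infty$, and equal to the identity on $[-j,\infty)$. Then $\Gamma_j(v_1)\geq v_1$ is smooth on $X$, and
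\[
\theta+\ddb\Gamma_j(v_1)\geq(1-\Gamma_j')\theta+\Gamma_j'\,\omega(1)\geq c\,\theta,
\]
where we take $c\leq1$. By \cite{Cao}, there are flows $\omega_j=\theta+\ddb\varphi_j$ on $X\times[1,2]$ with $\partial_t\varphi_j=\log(\omega_j^2/\theta^2)$ and $\varphi_j(1)=\Gamma_j(v_1)$.

As before $\Box\tr_{\omega_j}\theta\leq0$, so $\omega_j\geq C^{-1}\theta$. This and the maximum principle give $v_1-C\leq\varphi_j\leq C$. For $1\leq s<t\leq2$ we have $\partial_t^2\varphi_j=-S\leq2/(t-s)$, which integrates to
\begin{equation}\label{eq:dot}
\partial_t\varphi_j(t)\leq\frac{\varphi_j(t)-\varphi_j(s)}{t-s}+2 .
\end{equation}
Taking $s=1$, Lemma~\ref{lem:singular} shows that $\omega_j(t)^2/\theta^2$ is bounded in $L^2$ for each $t>1$. By Ko\l odziej's estimate \cite{Kol}, this bounds the oscillation of $\varphi_j(t)$, and hence its absolute value, uniformly in $j$. Now \eqref{eq:dot} with $s>1$ bounds $\omega_j^2/\theta^2$ uniformly on compact subsets of $X\times(1,2]$.

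Next, take a flat ball $U=\{|z|<r\}\Subset X^\circ$, and put $P=-3\log(r^2-|z|^2)$. Then $(\ddb P)^2$ is a constant multiple of $e^P\theta^2$. For large $j$ we have $\varphi_j(1)=v_1$ on $\overline U$. If the function
\[
\varphi_j-v_1-(t-1)(P+C')
\]
were positive somewhere on $U\times[1,2]$, it would attain its maximum with $t>1$, since $P\to\infty$ at $\partial U$ and $|\varphi_j-v_1|\leq C_j(t-1)$. At that point $\omega_j\leq\omega(1)+\ddb P\leq C\,\ddb P$, so $P+C'\leq\partial_t\varphi_j\leq P+C$. This is impossible for a large $C'$ independent of $j$. So \eqref{eq:dot} gives $\partial_t\varphi_j\leq P+C'+2$ on $U\times[1,2]$.

We now have two-sided bounds for $\omega_j$ on compact subsets of $X\times(1,2)$ and of $X^\circ\times[1,2)$. By \ref{SW}, a subsequence converges to the required flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Glue along $X^\circ$ to form
\[
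\mathcal M:=\big(Y^\circ\times(0,1)\big)\cup\big(X^\circ\times(0,2)\big)\cup\big(X\times(1,2)\big).
\]
This is a connected manifold. It is Hausdorff because any two points with the same time lie in a common piece. The flows of Lemmas~\ref{lem:singular} and~\ref{lem:continue} agree at $t=1$, and the equation matches all their time derivatives there. So they define a Ricci flow spacetime. Its slices are $Y^\circ$ for $t<1$, $X^\circ$ for $t=1$ and $X$ for $t>1$, and all of them are complete.

The worldlines through $E\cap Y^\circ\cong\mathbb C$ have extinction time $1$. The space of worldlines is the union of $Y^\circ$ and $X$ along $X^\circ$. In this space, no point of $E\cap Y^\circ$ can be separated from $p$.
\end{proof}

\end{document}
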